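\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,parskip}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{background}[theorem]{Background}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ell}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\ddb}{\partial\bar{\partial}}
\newcommand{\eps}{\varepsilon}

\title{Weighted Seshadri constants, ellipsoids\\ and truncated exponentials}
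\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof that the Seshadri constant of a weighted
  blow-up bounds from below the size of the ellipsoids which embed
  symplectically in a smooth projective variety. The K\"ahler form we
  use comes from a projective embedding modelled on a Taylor polynomial
  of \(e^{k|\bz|^2}\), and is already almost flat on the whole
  ellipsoid. The proof needs only Serre vanishing, a tail estimate for
  the exponential series, a cut-off function and Moser's theorem.
\end{abstract}

\section{Introduction}

\subsection{Seshadri constants and symplectic embeddings}

Here are two ways to measure how much room there is in a polarised
projective manifold \((Z,D)\):
\begin{itemize}
\item symplectically, by the size of the balls which embed in \(Z\);
\item algebraically, by the multiple of the exceptional divisor of a
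  point blow-up which can be subtracted from the pullback of \(D\)
  before ampleness is lost. This is the {\em Seshadri constant}.
\end{itemize}
McDuff and Polterovich \cite{MP} showed that the second measurement is
a lower bound for the first. The subject of this paper is the
corresponding statement for weighted blow-ups, in which balls are
replaced by ellipsoids.

\begin{definition}
  For positive numbers \(\sigma_1,\ldots,\sigma_n\), put
  \[\Ell(\sigma_1,\ldots,\sigma_n)=\Bigl\{\bz\in\CC^n\,:\,
    \sum_j|z_j|^2/\sigma_j\leq 1\Bigr\},\]
  with the symplectic form \(\omega_0=\sum_j dx_j\wedge dy_j\).
\end{definition}

\subsection{Construction of ellipsoids}

We prove the following result, which is the main theorem of Evans
\cite{Evans}. Weighted blow-ups and their Seshadri constants
\(\eps(Z,D;g)\) are defined in Section \ref{sct:blowups}.

\begin{theorem}\label{thm:main}
  Suppose that \(g\colon Y\to Z\) is a weighted blow-up, with weights
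  \(\ba=(a_1,\ldots,a_n)\), of a smooth complex projective variety at a
  point \(p\). Let \(D\) be an ample \(\QQ\)-divisor on \(Z\) and
  \(\zeta\) a K\"ahler form Poincar\'e dual to \(\pi D\). Whenever
  \(0<\eps<\eps(Z,D;g)\), there is a symplectic embedding
  \[\Ell\left(\frac{\eps}{a_1},\ldots,\frac{\eps}{a_n}\right)
    \hookrightarrow(Z,\zeta).\]
\end{theorem}

In \cite{Evans}, \(D\) is irreducible and \(\eps\) is rational; we use
neither assumption.

There are several earlier proofs. Entov and Verbitsky \cite{EV} start
from an orbifold K\"ahler form on \(Y\) and blow it down, using
Demailly's regularised maximum; Evans refers to Gudiev's thesis
\cite{Gudiev} for a full account. Evans himself irons an orbifold form
along the exceptional divisor and blows it down using Guillemin--Abreu
theory. Luef and Wang \cite[Theorems A and 3.2]{LW} express the Seshadri
constant in terms of quasi-plurisubharmonic functions with a prescribed
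pole at \(p\), and then use the regularised maximum to replace the pole
by a potential which is flat on an ellipsoid.

\subsection{Advantages}

Each of those proofs begins with a form which lives on \(Y\), or is
singular at \(p\), and must find a way of filling in the ellipsoid. We
have nothing to fill in. We write down a Fubini--Study form on \(Z\)
itself, Equation \eqref{eq:omega_t}, which is as close as we please to
being flat on the entire ellipsoid. Consequently we use no orbifold
forms, singular potentials, regularised maxima, Legendre transforms or
toric K\"ahler geometry. The blow-up appears once, in an application of
Serre vanishing, and the weights cost nothing: the argument would be no
shorter for balls.

\subsection{Disadvantages}

We rely on holomorphic sections, so we need the projectivity assumed in
Theorem \ref{thm:main}. The theorem of Luef and Wang also covers compact
K\"ahler manifolds and real weights, and includes a converse for
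holomorphic isometric embeddings. We do not reprove those extensions.

\subsection{Remarks on the proof of Theorem \ref{thm:main}}

The flat K\"ahler potential can be written as
\begin{equation}\label{eq:series}
  |\bz|^2=\frac1k\log\sum_{\alpha\in\ZZ_{\geq0}^n}
  \frac{k^{|\alpha|}}{\alpha!}|\bz^\alpha|^2,
\end{equation}
which looks like a Fubini--Study potential with infinitely many
sections. If \(r<\eps(Z,D;g)\), then sections of \(kD\) supply the terms
with \(\ba\cdot\alpha<kr\). For large \(k\), the series is concentrated
near \(\alpha=k(|z_1|^2,\ldots,|z_n|^2)\). So the missing terms are
negligible where \(\sum_ja_j|z_j|^2<r\), and this is our ellipsoid.

The ingredients have the following origins.
\begin{itemize}
\item[1.] The link between Seshadri constants and jets of sections is
  due to Demailly \cite{Demailly}. Rescaling sections so that they
  converge to monomials is the method of Kaveh \cite{Kaveh} and Witt
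  Nystr\"om \cite{WN}. The latter then reaches the flat form by Legendre
  transforms and regularised maxima.
\item[2.] The closest argument to ours is Fleming's proof for balls
  \cite{Fleming}, which builds on work of Eckl \cite{Eckl}. It uses Serre
  vanishing, rescaling and a cut-off function to implant a
  Fubini--Study ball in \(Z\). A flat ball is then inserted into this by
  the radial maps of \cite{MP}. As Evans explains, the weighted versions
  of these maps do not produce K\"ahler forms.
\item[3.] The tail estimate is Chernoff's bound \cite{Chernoff} for
  Poisson variables. The truncated series is a partial Bergman kernel of
  Bargmann--Fock space, and much finer asymptotics for such kernels are
  known; see Zelditch and Zhou \cite{ZZ}.
\end{itemize}
Our contribution is to take the truncation of \eqref{eq:series} as the
local model. This removes the step from the model to the flat form,
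which is where the weights caused difficulty.

\subsection{Outline}

Section \ref{sct:prelim} fixes conventions and states the two theorems
we quote. Sections \ref{sct:seshadri} and \ref{sct:ironing} supply the
sections and the cut-off. Section \ref{sct:kaehler} contains the tail
estimate and the proof of Theorem \ref{thm:main}, and Section
\ref{sct:example} gives an example.

\section{Preliminaries}\label{sct:prelim}
\subsection{Notation and standard results}

\begin{remark}[Weights]
  Throughout, \(\ba\) is a primitive vector of positive integers. The
  {\em weight} of a monomial \(\bz^\alpha\) is \(\ba\cdot\alpha\). We
  write
  \[t^{\ba}\bz=(t^{a_1}z_1,\ldots,t^{a_n}z_n),\qquad
    \Ell_R=\Ell\Bigl(\frac R{a_1},\ldots,\frac R{a_n}\Bigr)
    =\Bigl\{\sum_ja_j|z_j|^2\leq R\Bigr\}.\]
\end{remark}

\begin{remark}[Fubini--Study forms]\label{rmk:fs}
  We have \(\omega_0=\frac i2\ddb|\bz|^2\). If \(kD\) is very ample and
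  \(s_1,\ldots,s_N\) span \(H^0(Z,kD)\), then
  \[\frac{i}{2k}\ddb\log\sum_l|s_l|^2,\]
  computed in any local trivialisation, is a K\"ahler form Poincar\'e
  dual to \(\pi D\). Indeed, it is \(1/k\) times the pullback, by the
  embedding \([s_1:\cdots:s_N]\), of the Fubini--Study form in which a
  line has area \(\pi\).
\end{remark}

\begin{background}
  We quote the following theorems.
  \begin{itemize}
  \item {\em Serre vanishing} \cite[Theorem 1.2.6]{Laz}. If \(A\) is an
    ample line bundle on a projective variety \(Y\), then
    \(H^1(Y,A^{\otimes l})=0\) for all large \(l\). By GAGA, this holds
    equally for analytic sheaves, which are the ones we use.
  \item {\em Moser's theorem} \cite{Moser}. Two symplectic forms on a
    closed manifold which are joined by a smooth path of cohomologous
    symplectic forms are related by a diffeomorphism.
  \end{itemize}
\end{background}

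\section{Weighted Seshadri constants}\label{sct:seshadri}
\subsection{Weighted blow-ups}\label{sct:blowups}

\begin{definition}
  Let \(\mathcal Y\) be the quotient of
  \(\CC\times(\CC^n\setminus0)\) by the \(\CC^\times\)-action
  \((t,\bz)\mapsto(\tau^{-1}t,\tau^{\ba}\bz)\). The model weighted
  blow-up is the map
  \[\mathcal Y\to\CC^n,\qquad[t:\bz]\mapsto t^{\ba}\bz.\]
  A {\em weighted blow-up} of \(Z\) at \(p\) is a morphism
  \(g\colon Y\to Z\) from a normal projective variety which is an
  isomorphism over \(Z\setminus p\) and agrees with the model in some
  holomorphic coordinates \(\bz\) centred at \(p\). Its exceptional
  divisor \(C=\{t=0\}\) is \(\QQ\)-Cartier, and we set
  \[\eps(Z,D;g)=\sup\{r\geq0\,:\,g^*D-rC\text{ is ample}\}.\]
\end{definition}

Fix these coordinates. Whenever \(kD\) is Cartier, fix also a
trivialisation of \(\OO(kD)\) near \(p\), so that its sections have
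Taylor series in \(\bz\).

\begin{remark}\label{rmk:order}
  Suppose that \(F\) is holomorphic near \(p\) and that \(g^*F\) vanishes
  to order at least \(m\) along \(C\). Then every monomial in \(F\) has
  weight at least \(m\). To see this, write \(F(t^{\ba}\bz)=\sum_d
  t^dF_d(\bz)\), where the polynomial \(F_d\) is the part of \(F\) of
  weight \(d\). A local equation for \(C\) at a general point pulls back
  under \((t,\bz)\mapsto[t:\bz]\) to a multiple of \(t\). So for \(d<m\),
  the polynomial \(F_d\) vanishes on an open set, and hence identically.
\end{remark}

\subsection{Sections with prescribed leading terms}

\begin{definition}
  We say that \(kD\) {\em realises the monomials of weight less than
  \(m\)} if, for each \(\alpha\) with \(\ba\cdot\alpha<m\), there is a
  section \(s_\alpha\in H^0(Z,kD)\) with Taylor series
  \begin{equation}\label{eq:leading}
    s_\alpha=\bz^\alpha+(\text{terms of weight greater than }
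    \ba\cdot\alpha).
  \end{equation}
\end{definition}

\begin{lemma}\label{lma:jets}
  Let \(r>0\) be rational, with \(g^*D-rC\) ample. For all sufficiently
  large and divisible \(k\), the divisor \(kD\) is very ample and
  realises the monomials of weight less than \(kr\).
\end{lemma}
\begin{proof}
  For such \(k\), the divisor \(kD\) is very ample, \(m=kr\) is an
  integer, \(mC\) is Cartier, and \(H^1(Y,kg^*D-mC)=0\) by Serre
  vanishing. The restriction map
  \[H^0(Y,kg^*D)\to H^0\bigl(mC,\OO(kg^*D)|_{mC}\bigr)\]
  is therefore onto. Regard \(\bz^\alpha\) as a section of \(kD\) near
  \(p\). Its pullback is defined near \(C\), so it gives an element of
  the target. Since \(g_*\OO_Y=\OO_Z\), a preimage of this element has
  the form \(g^*s_\alpha\) with \(s_\alpha\in H^0(Z,kD)\). Then
  \(g^*(s_\alpha-\bz^\alpha)\) vanishes to order at least \(m\) along
  \(C\). If \(\ba\cdot\alpha<m\), Remark \ref{rmk:order} gives
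  \eqref{eq:leading}.
\end{proof}

\section{Ironing}\label{sct:ironing}
\subsection{Ironing an almost flat form}

\begin{lemma}\label{lma:iron}
  Given \(0<\eps<R\), there is a \(\delta>0\) with the following
  property. Let \(\omega\) be a K\"ahler form on \(Z\), and let \(f\) be
  a holomorphic embedding of a neighbourhood of \(\Ell_R\) into \(Z\).
  Suppose that
  \[f^*\omega=\tfrac i2\ddb u,\qquad
    \bigl\|u-|\bz|^2\bigr\|_{C^2(\Ell_R)}<\delta\]
  for a smooth real function \(u\). Then there is a K\"ahler form
  \(\omega'\), cohomologous to \(\omega\), with \(f^*\omega'=\omega_0\)
  near \(\Ell_\eps\).
\end{lemma}
\begin{proof}
  Fix a smooth function \(\chi\) which equals \(1\) near \(\Ell_\eps\)
  and is supported in the interior of \(\Ell_R\). Put \(v=u-|\bz|^2\),
  extend \((\chi v)\circ f^{-1}\) by zero to \(Z\), and let
  \[\omega'=\omega-\tfrac i2\ddb\bigl((\chi v)\circ f^{-1}\bigr).\]
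  Outside \(f(\Ell_R)\) we have \(\omega'=\omega\). On \(\Ell_R\) we have
  \(f^*\omega'=\omega_0+\frac i2\ddb((1-\chi)v)\). The last term vanishes
  near \(\Ell_\eps\), and its norm is at most \(c\delta\), where \(c\)
  depends only on \(\chi\). So \(\omega'\) is positive if \(\delta\) is
  small enough.
\end{proof}

\section{K\"ahler forms}\label{sct:kaehler}
\subsection{The truncated exponential}

\begin{lemma}\label{lma:exp}
  Let \(0<R<r\). As \(k\to\infty\), the functions
  \[u_k(\bz)=\frac1k\log\sum_{\ba\cdot\alpha<kr}
    \frac{k^{|\alpha|}}{\alpha!}|\bz^\alpha|^2\]
  converge to \(|\bz|^2\) in \(C^2(\Ell_R)\).
\end{lemma}
\begin{proof}
  Define entire functions of \(\bw\in\CC^n\) by
  \[Q_k(\bw)=e^{-k\sum_jw_j}\sum_{\ba\cdot\alpha<kr}
    \frac{(k\bw)^\alpha}{\alpha!},\]
  so that \(u_k-|\bz|^2=\frac1k\log Q_k(|z_1|^2,\ldots,|z_n|^2)\). Uniform
  convergence of holomorphic functions implies local uniform convergence
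  of their derivatives. It therefore suffices to show that \(Q_k\to1\)
  uniformly on a complex neighbourhood of each point \(\bmu\) of the
  compact simplex \(\{\bmu\in\RR^n_{\geq0}:\ba\cdot\bmu\leq R\}\).

  Let \(\lambda\geq1\). Every term omitted from the exponential series
  has \(\lambda^{\ba\cdot\alpha-kr}\geq1\), so
  \[|1-Q_k(\bw)|\leq e^{-k\sum_j\operatorname{Re}w_j}
    \sum_{\alpha\in\ZZ_{\geq0}^n}\lambda^{\ba\cdot\alpha-kr}\,
    \frac{|(k\bw)^\alpha|}{\alpha!}=e^{kh(\lambda,\bw)},\]
  where
  \[h(\lambda,\bw)=\sum_j\bigl(\lambda^{a_j}|w_j|
    -\operatorname{Re}w_j\bigr)-r\log\lambda.\]
  Now \(h(1,\bmu)=0\) and
  \(\partial_\lambda h(1,\bmu)=\ba\cdot\bmu-r<0\), so we can fix
  \(\lambda>1\) with \(h(\lambda,\bmu)<0\). By continuity,
  \(h(\lambda,\cdot)\) is bounded above by a negative constant near
  \(\bmu\), and there \(Q_k\to1\) uniformly.
\end{proof}

\subsection{Finding ellipsoids}

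\begin{proposition}\label{prp:find}
  Let \(0<\eps<r\). Suppose that, for infinitely many \(k\), the divisor
  \(kD\) is very ample and realises the monomials of weight less than
  \(kr\). Then \(\Ell_\eps\) embeds symplectically in \((Z,\zeta)\) for
  every K\"ahler form \(\zeta\) Poincar\'e dual to \(\pi D\).
\end{proposition}
\begin{proof}
  Pick \(R\in(\eps,r)\) and take \(\delta\) from Lemma \ref{lma:iron}. By
  Lemma \ref{lma:exp}, we can fix one of the given values of \(k\) so
  that \(\|u_k-|\bz|^2\|_{C^2(\Ell_R)}<\delta\). Let \(s_\alpha\) be as in
  \eqref{eq:leading} and let \(e_1,\ldots,e_N\) be a basis of
  \(H^0(Z,kD)\). By Remark \ref{rmk:fs}, for each \(t>0\),
  \begin{equation}\label{eq:omega_t}
    \omega_t=\frac{i}{2k}\ddb\log\left(\sum_{\ba\cdot\alpha<kr}
      \frac{k^{|\alpha|}}{\alpha!}\bigl|t^{-\ba\cdot\alpha}s_\alpha\bigr|^2
      +\sum_{l=1}^N|te_l|^2\right)
  \end{equation}
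  is a K\"ahler form on \(Z\) cohomologous to \(\zeta\).

  For small \(t>0\), the map \(f_t(\bz)=t^{\ba}\bz\) embeds a
  neighbourhood of \(\Ell_R\) in our chart at \(p\). We have
  \(f_t^*\omega_t=\frac i2\ddb u_{k,t}\), where
  \[u_{k,t}(\bz)=\frac1k\log\left(\sum_{\ba\cdot\alpha<kr}
      \frac{k^{|\alpha|}}{\alpha!}
      \bigl|t^{-\ba\cdot\alpha}s_\alpha(t^{\ba}\bz)\bigr|^2
      +\sum_{l=1}^N\bigl|te_l(t^{\ba}\bz)\bigr|^2\right).\]
  By \eqref{eq:leading}, the functions
  \(t^{-\ba\cdot\alpha}s_\alpha(t^{\ba}\bz)\) and \(te_l(t^{\ba}\bz)\)
  extend holomorphically in \((t,\bz)\) across \(t=0\), where they equal
  \(\bz^\alpha\) and \(0\) respectively. At \(t=0\) the argument of the
  logarithm is at least \(1\), because of the term \(\alpha=0\). Hence
  \(u_{k,t}\to u_k\) in \(C^2(\Ell_R)\) as \(t\to0\), and we can fix
  \(t>0\) with \(\|u_{k,t}-|\bz|^2\|_{C^2(\Ell_R)}<\delta\).

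  Lemma \ref{lma:iron} now gives a K\"ahler form \(\omega'\),
  cohomologous to \(\zeta\), with \(f_t^*\omega'=\omega_0\) near
  \(\Ell_\eps\). The line segment from \(\zeta\) to \(\omega'\) consists
  of cohomologous K\"ahler forms, so Moser's theorem gives a
  diffeomorphism \(\phi\) of \(Z\) with \(\phi^*\zeta=\omega'\). The
  required embedding is \(\phi\circ f_t\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
  Since \(\eps<\eps(Z,D;g)\) and ampleness is an open condition, there is
  a rational \(r>\eps\) for which \(g^*D-rC\) is ample. Lemma
  \ref{lma:jets} verifies the hypothesis of Proposition \ref{prp:find},
  so \(\Ell_\eps=\Ell(\eps/a_1,\ldots,\eps/a_n)\) embeds symplectically
  in \((Z,\zeta)\).
\end{proof}

\section{An example}\label{sct:example}
\subsection{The conic}

When the sections \(s_\alpha\) can be written down, Proposition
\ref{prp:find} applies without any blow-up.

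\begin{example}
  Let \(D\) be a line in \(\CP^2\), so that sections of \(kD\) are
  polynomials of degree at most \(k\) in affine coordinates \(x,y\). Use
  the coordinates \(z_1=x\), \(z_2=y-x^2\), with weights \((1,4)\). Given
  \(\alpha\) with \(\alpha_1+4\alpha_2<2k\), write \(\alpha_1=2b+c\) with
  \(c\in\{0,1\}\) and put
  \[s_\alpha=x^cy^b(y-x^2)^{\alpha_2}
    =z_1^c(z_1^2+z_2)^bz_2^{\alpha_2}.\]
  This satisfies \eqref{eq:leading}, and its degree \(c+b+2\alpha_2\) is
  at most \(k\) because \(b+2\alpha_2<k\). Taking \(r=2\), we find that
  \(\Ell(\eps,\eps/4)\) embeds in \(\CP^2\) for all \(\eps<2\). It
  occupies a fraction \(\eps^2/4\) of the volume, so we recover one of
  Opshtein's full fillings \cite{Opshtein}. In particular, the range
  \(\eps<r\) in Proposition \ref{prp:find} is sharp.
\end{example}

\begin{thebibliography}{99}

\bibitem{Chernoff} H.~Chernoff.
A measure of asymptotic efficiency for tests of a hypothesis based on the
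sum of observations. {\em Ann. Math. Statist.} 23 (1952), 493--507.

\bibitem{Demailly} J.-P.~Demailly.
Singular Hermitian metrics on positive line bundles. In {\em Complex
algebraic varieties (Bayreuth, 1990)}, Lecture Notes in Math. 1507,
Springer, 1992, 87--104.

\bibitem{Eckl} T.~Eckl.
K\"ahler packings and Seshadri constants on projective complex surfaces.
arXiv:1409.3664.

\bibitem{EV} M.~Entov and M.~Verbitsky.
Unobstructed symplectic packing by ellipsoids for tori and hyperk\"ahler
manifolds. arXiv:1704.00636.

\bibitem{Evans} J.~D.~Evans.
Weighted Seshadri constants and ellipsoid embeddings. arXiv:2605.27574.

\bibitem{Fleming} A.~Fleming.
K\"ahler packings of projective complex manifolds. arXiv:1905.03140.

\bibitem{Gudiev} M.~Gudiev.
Master's thesis, as cited in \cite{Evans}.

\bibitem{Kaveh} K.~Kaveh.
Toric degenerations and symplectic geometry of smooth projective
varieties. {\em J. Lond. Math. Soc. (2)} 99 (2019), 377--402.

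\bibitem{Laz} R.~Lazarsfeld.
{\em Positivity in algebraic geometry I}. Springer, 2004.

\bibitem{LW} F.~Luef and X.~Wang.
Gaussian Gabor frames, Seshadri constants and generalized Buser--Sarnak
invariants. arXiv:2107.04988.

\bibitem{MP} D.~McDuff and L.~Polterovich.
Symplectic packings and algebraic geometry. {\em Invent. Math.} 115
(1994), 405--429.

\bibitem{Moser} J.~Moser.
On the volume elements on a manifold. {\em Trans. Amer. Math. Soc.} 120
(1965), 286--294.

\bibitem{Opshtein} E.~Opshtein.
Maximal symplectic packings in \(\mathbb{P}^2\). {\em Compos. Math.} 143
(2007), 1558--1575.

\bibitem{WN} D.~Witt Nystr\"om.
Okounkov bodies and the K\"ahler geometry of projective manifolds.
arXiv:1510.00510.

\bibitem{ZZ} S.~Zelditch and P.~Zhou.
Interface asymptotics of partial Bergman kernels on \(S^1\)-symmetric
K\"ahler manifolds. arXiv:1604.06655.

\end{thebibliography}
\end{document}
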